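\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\Rect}{\mathcal{R}}
\newcommand{\Parts}{\mathcal{P}}

\title{An Exponential Lower Bound for OBDD Refutations with Unrestricted Reordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove an exponential lower bound for dag-like refutations whose lines are Ordered Binary Decision Diagrams (OBDDs) and that may use conjunction, projection, weakening, and arbitrary changes of the variable order. Neither the number of orders nor the shape of the proof is restricted. The hard instances are explicit sets of polynomially many constraints, each given by an OBDD of polynomial size. They are not CNF formulas. For their clausal encodings, the bound holds as long as the number of auxiliary variables per line is limited.

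The proof shows that every short refutation yields a dag-like communication protocol that is slightly smaller than the trivial one. We then construct a search problem that does not admit even this small saving.
\end{abstract}

\section{Introduction}

Symbolic solvers represent constraints by OBDDs and combine them until they reach a contradiction~\cite{PanV04}. Atserias, Kolaitis, and Vardi~\cite{AKV04} turned this kind of reasoning into a proof system with conjunction and weakening rules. The system simulates resolution as well as cutting planes with small coefficients. If all OBDDs in a proof have the same variable order, its limits are known. Exponential lower bounds were shown by Segerlind~\cite{Segerlind07} for tree-like proofs, by Kraj\'{\i}\v{c}ek~\cite{Krajicek08} for dag-like proofs, and by Mengel and Slivovsky~\cite{MS21} for an extension to Quantified Boolean Formulas (QBF). All of these arguments cut the common order into two parts and apply communication complexity.

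OBDD libraries, however, change the order at run time. Itsykson et al.~\cite{IKRS20} modeled this by a \emph{reordering} rule, and Buss et al.~\cite{BIKS18} showed that the rule makes the system strictly stronger. Lower bounds with reordering have been obtained for proofs without weakening~\cite{IKRS20}, for tree-like proofs with a logarithmic number of orders~\cite{BIKRS21}, and for a class of quantifier elimination algorithms~\cite{IO24}. A lower bound for the full system is the problem that motivates~\cite{BIKRS21}, and Mengel and Slivovsky close their paper by asking for techniques that cope with reordering. To our knowledge, no superpolynomial bound for the full system has been published.

In this paper, we prove an exponential one. We construct unsatisfiable sets of polynomial-size OBDDs in $n$ variables all of whose refutations have size $2^{n^{\Omega(1)}}$. Refutations may be dag-like, may weaken lines arbitrarily, and may use exponentially many orders.

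The result has a limitation that should be stated at the outset. Our inputs are conjunctions of OBDDs, as accepted by some solvers~\cite{SBSAT}, and each constraint comes with its own order. The works cited above consider CNF formulas, and \emph{we do not obtain an unrestricted lower bound for CNF formulas}. In this respect our theorem resembles the first lower bounds for fragments of the Ideal Proof System~\cite{FSTW21} and for dag-like resolution over linear equations~\cite{PT21}. For the Tseitin encoding of our constraints we prove a trade-off: every refutation is of exponential size or has a line with $n^{1-\delta}$ auxiliary variables, for a small constant $\delta>0$.

The obstacle to lower bounds with reordering is that no partition of the variables is a good cut for all orders. We give up on good cuts and partition the variables at random. An OBDD may then need almost $n/2$ bits of communication, which is the trivial amount. But if its order is cut into blocks of length $b$, then in a typical block one player owns about $\sqrt b$ fewer variables than the other, and it suffices that this player reveals them. This saves $\Omega(n/\sqrt b)$ bits, simultaneously for all orders in the proof. We show that the saving survives inference and reordering steps, so that a short refutation yields a dag-like protocol of size $2^{n/2-\Omega(n/\sqrt b)}$.

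To make use of this, we need a search problem whose dag-like communication complexity is extremely close to the maximum. Our constraints are disjunctions of equations between hash values, and together they claim that some pigeons occupy a larger number of holes. Making such a constraint true is cheap, because one equation suffices. Keeping it false on a whole rectangle requires restricting many hash values. We choose the hash functions so that even a very sparse set of inputs can do this for only a few constraints. An adversary can then afford to satisfy every constraint that is in danger.

Several ingredients come from earlier work. Exploiting the imbalance of a random partition goes back to Raz~\cite{Raz09}, and it has been applied to sums of algebraic branching programs with different orders~\cite{RR20}. Deleting exceptional rows and columns node by node is due to Haken and Cook~\cite{HC99} and Garg et al.~\cite{GGKS20}, and our proof follows the outline of the latter paper. The hash functions follow the sample-then-extract approach~\cite{NZ96,Vadhan04}. Communication versions of the problem of finding an empty hole were studied by Korten and Pitassi~\cite{KP24}.

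\section{Preliminaries}

\subsection{Assignments and Constraints}

Let $V$ be a set of $n$ variables. We view assignments as vectors in $\F_2^V$. For $X\subseteq V$, we identify $\F_2^X$ with the subspace of vectors that are zero outside $X$. If $(X,Y)$ is a partition of $V$, every assignment is thus uniquely of the form $x+y$ with $x\in\F_2^X$ and $y\in\F_2^Y$. A \emph{constraint} is a Boolean function on $\F_2^V$. Logarithms are to base $2$.

\subsection{OBDDs}

We assume familiarity with OBDDs, see~\cite{Wegener00}. A $\pi$-OBDD is an OBDD that respects the order $\pi$ of $V$, and its size is its number of nodes. The \emph{$\pi$-width} of a function $f$ is the maximum, over all prefixes $P$ of $\pi$, of the number of distinct subfunctions obtained from $f$ by assigning the variables in $P$. A function with a $\pi$-OBDD of size $S$ has $\pi$-width at most $S$.

For $T\subseteq V$, let $\cc(f,T)$ be the deterministic communication complexity of $f$ when one player holds the variables in $T$ and the other holds the rest. We require that the transcript determines the output. A \emph{run} of $T$ in $\pi$ is a maximal interval of $\pi$ that is contained in $T$ or disjoint from $T$.

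\begin{lemma}\label{lem:runs}
If $f$ has $\pi$-width at most $w$ and $T$ has at most $r$ runs in $\pi$, then $\cc(f,T)\le r\lceil\log w\rceil$.
\end{lemma}
\begin{proof}
The players go through the runs in order. After each run, its owner announces the current subfunction.\qed
\end{proof}

The next lemma breaks a change of order into small steps. It is known, see e.g.~\cite{BM26}, and we include the short proof.

\begin{lemma}\label{lem:orders}
For all orders $\pi,\pi'$ there are orders $\pi=\pi_0,\pi_1,\dots,\pi_n=\pi'$ such that consecutive orders differ by moving at most one variable, and every function of $\pi$-width and $\pi'$-width at most $S$ has $\pi_i$-width at most $S^2$ for all $i$.
\end{lemma}
\begin{proof}
Let $\pi_i$ consist of the first $i$ variables of $\pi'$, followed by the other variables in the order $\pi$. Assigning a prefix of length at most $i$ gives at most $S$ subfunctions. Each subfunction obtained at length $i$ is a restriction of the original function, so it has width at most $S$ in the order induced by $\pi$.\qed
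\end{proof}

\subsection{Rectangle Dags}

Fix a partition $(X,Y)$ of $V$. We call the elements of $\F_2^X$ \emph{rows} and those of $\F_2^Y$ \emph{columns}. A \emph{rectangle} is a product $A\times B$ of a set of rows and a set of columns. We use the following model of dag-like communication~\cite{Razborov95,Sokolov17,GGKS20}.

\begin{definition}
A \emph{rectangle dag} of size $\sigma$ for a set $\Gamma$ of constraints is a sequence $R_1,\dots,R_\sigma$ of rectangles with $R_\sigma=\F_2^X\times\F_2^Y$ such that for each $s$
\begin{enumerate}
\item some constraint in $\Gamma$ is false on all of $R_s$, in which case $R_s$ is a \emph{leaf}, or
\item $R_s\subseteq R_a\cup R_{a'}$ for some $a,a'<s$.
\end{enumerate}
\end{definition}

\subsection{Linear Extractors}

We need the following special case of Trevisan's extractor, in its strong form. It is linear for every fixed seed, because each output bit is a coordinate of the encoding of the input under a linear code.

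\begin{theorem}[\cite{Trevisan01,RRV02}]\label{thm:extractor}
There is an integer $c_0\ge1$ such that the following holds for every sufficiently large power of two $\ell$ and all $1\le q\le\ell^{1/4}$. One can compute in time polynomial in $\ell$ a list of $\ell^{c_0}$ linear maps $\mathrm{Ext}_a:\F_2^{3\ell}\to\F_2^q$ such that, whenever $z$ is uniform on a set of size at least $2^{\sqrt\ell/2}$, the statistical distance of $\mathrm{Ext}_a(z)$ from uniform is at most $1/\ell$ on average over $a$.
\end{theorem}

\section{Symbolic Proofs with Reordering}\label{sec:system}

Let $\Gamma$ be a set of constraints, each given by an OBDD in some order. An \emph{OBDD refutation} of $\Gamma$ is a sequence of lines. Each line is an OBDD together with an order that it respects. The last line represents $0$, and every line $L$ is obtained by one of the following rules.
\begin{enumerate}
\item \textbf{axiom}: $L$ represents a constraint in $\Gamma$.
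\item \textbf{entailment}: $L'\land L''\models L$ for earlier lines $L',L''$, not necessarily distinct, that have the same order as $L$.
\item \textbf{reordering}: $L$ represents the same function as an earlier line. The two orders are arbitrary.
\end{enumerate}
The \emph{size} of a refutation is the total number of nodes in its lines. Conjunction, projection, and weakening are special cases of entailment. Conversely, an entailment step is a conjunction followed by a weakening. Up to a polynomial, this is therefore the system $\mathrm{OBDD}(\land,\text{weakening},\text{reordering})$ of~\cite{BIKS18}, with OBDDs allowed as axioms. All rules can be checked in polynomial time~\cite{Wegener00}. In contrast to~\cite{MS21}, entailment has only two premises. Without a bound on the number of premises, every unsatisfiable CNF formula would be refuted in one step.

Our aim is the following result.

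\begin{theorem}\label{thm:main}
There is an $\varepsilon>0$ such that, for infinitely many $n$, one can construct in time polynomial in $n$ an unsatisfiable set $\Gamma_n$ of OBDDs in $n$ variables such that every OBDD refutation of $\Gamma_n$ has size at least $2^{n^{\varepsilon}}$.
\end{theorem}

\section{A Lower Bound for Refutations with Reordering}

We first turn short refutations into rectangle dags of size somewhat below $2^{n/2}$. We then give a condition on constraints that rules out such dags, and construct constraints that satisfy it.

Throughout, $V$ is divided into three parts $V_1,V_2,V_3$ of equal size. A partition $(X,Y)$ is \emph{admissible} if $V_1\subseteq X$, $V_2\subseteq Y$, and $\min(|X|,|Y|)\ge n/2-\sqrt n$.

\subsection{From OBDD Proofs to Rectangle Dags}

\begin{theorem}\label{thm:simulation}
Let $b$ divide $n$, and let $S\ge2$ satisfy $2Sn\le\exp(n/(384b))$. If $\Gamma$ has an OBDD refutation of size at most $S$, then for some admissible partition it has a rectangle dag whose size $\sigma$ satisfies
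\[
\log\sigma\le\frac n2-\frac{n}{16\sqrt b}+O\Big(\frac nb\log S+b\Big).
\]
\end{theorem}

Let Alice hold the variables in $X$ and Bob those in $Y$. For $T\subseteq V$, define
\[
F(T)=(Y\cap T)\cup(X\setminus T).
\]
Once the values of $F(T)$ are public, Alice knows all variables in $T$ and Bob knows all others. We cut each order $\pi$ into $k=n/b$ consecutive \emph{blocks} of length $b$. Let $T_\pi$ be the union of the blocks in which $X$ has more variables than $Y$. Put $\phi=n/2-n/(16\sqrt b)$.

\begin{lemma}\label{lem:partition}
For every set of at most $\frac12\exp(n/(384b))$ orders, there is an admissible partition such that $|F(T_\pi)|\le\phi$ for all orders $\pi$ in the set.
\end{lemma}
\begin{proof}
Put $V_1$ into $X$ and $V_2$ into $Y$, and place each variable of $V_3$ by an independent fair coin. Then $|X|$ has mean $n/2$ and variance $n/12$. By Chebyshev's inequality, the partition is admissible with probability at least $11/12$.

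Fix $\pi$ and let $D=\sum_I\big||X\cap I|-|Y\cap I|\big|$, where $I$ ranges over the blocks. The set $F(T_\pi)$ consists of a smaller side of each block, so $|F(T_\pi)|=(n-D)/2$.

If $I$ contains $r$ variables of $V_3$, then $|X\cap I|-|Y\cap I|$ is a constant plus a sum $\xi$ of $r$ independent signs. Since $\xi$ is symmetric, the expected absolute value of this difference is at least $\E|\xi|$. From $\E\xi^2=r$, $\E\xi^4\le3r^2$, and H\"older's inequality, we get $\E|\xi|\ge\sqrt{r/3}\ge r/\sqrt{3b}$. Summing over the blocks gives $\E D\ge n/(6\sqrt b)$.

Each of the $n/3$ coins changes $D$ by at most $2$. McDiarmid's inequality with deviation $n/(24\sqrt b)$ yields
\[
\Pr\big[D<n/(8\sqrt b)\big]\le\exp(-n/(384b)).
\]
A union bound completes the proof.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:simulation}]
Collect the orders of all lines and, for each reordering step, the intermediate orders of Lemma~\ref{lem:orders}. These are at most $Sn$ orders. Fix a partition for them by Lemma~\ref{lem:partition}.

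Let $c=(2k+1)\lceil2\log S\rceil$. Call a pair $(f,T)$ \emph{cheap} if $|F(T)|\le\phi$ and $\cc(f,T)\le c$, and fix a protocol of cost at most $c$ for each cheap pair. After the values of $F(T)$ have been fixed, Alice and Bob can run this protocol. Hence the inputs with given values on $F(T)$ and a given transcript form a rectangle with respect to $(X,Y)$. Let $\Rect(f,T)$ be the set of these rectangles for transcripts with output $0$. It partitions $f^{-1}(0)$ and has at most $2^{\phi+c}$ members.

We build the dag by repeating the following \emph{basic step}. Suppose that
\begin{itemize}
\item $(f,T)$, $(g,T')$, and $(g',T')$ are cheap,
\item $g\land g'\models f$ and $|T\triangle T'|\le b$, and
\item the dag already contains $\Rect(g,T')$ and $\Rect(g',T')$.
\end{itemize}
Then we can add $\Rect(f,T)$ as follows. Given $R\in\Rect(f,T)$, let the players announce the values of $T\triangle T'$. Since $F(T)\triangle F(T')=T\triangle T'$, this makes $F(T')$ public, and they can run the protocols for $(g,T')$ and $(g',T')$. We get a binary protocol tree on $R$ of depth at most $b+2c$. Its nodes are rectangles, and each inner node is the union of its children. At each nonempty leaf of the tree, one of the two protocols has output $0$, because $f$ is false on $R$. So this leaf is contained in a member of $\Rect(g,T')\cup\Rect(g',T')$, and we can append the tree to the dag from the bottom up. In total, the basic step adds at most $2^{\phi+3c+b+1}$ rectangles.

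Now go through the refutation. If a line represents $f$ in the order $\pi$, then $(f,T_\pi)$ is cheap by Lemma~\ref{lem:runs}, and we add $\Rect(f,T_\pi)$ to the dag. For an axiom, these rectangles are leaves. For an entailment, we use one basic step with $T=T'=T_\pi$.

For a reordering, let $\pi_0,\dots,\pi_n$ be the orders of Lemma~\ref{lem:orders}. It suffices to pass from $\Rect(f,T_{\pi_i})$ to $\Rect(f,T_{\pi_{i+1}})$ for each $i$. The set $T_{\pi_i}$ has at most $k$ runs in $\pi_i$, and thus at most $k+2$ runs in $\pi_{i+1}$. Intersect these runs with the blocks of $\pi_{i+1}$. This cuts $\pi_{i+1}$ into at most $2k+1$ intervals of length at most $b$, and both $T_{\pi_i}$ and $T_{\pi_{i+1}}$ are unions of such intervals.

Transform the first set into the second by adding or removing one interval at a time. The effect of each change on $|F(T)|$ does not depend on the other changes. We first make the changes that decrease $|F(T)|$ and then the remaining ones. In this way $|F(T)|$ never exceeds the larger of its initial and final values, which is at most $\phi$. Moreover, $\cc(f,T)\le c$ holds throughout by Lemmas~\ref{lem:runs} and~\ref{lem:orders}. So every change is a basic step with $g=g'=f$.

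The rectangles of the last line partition the whole space. We derive the full rectangle from them by one more protocol tree, of depth at most $\phi+c$. The construction uses at most $Sn(2k+1)$ basic steps and axioms, which gives the claimed size.\qed
\end{proof}

\subsection{From Rectangle Dags to Thin Sets}\label{sec:dags}

In this subsection, $\Gamma$ consists of constraints $C_1,\dots,C_m$ of the form
\begin{equation}\label{eq:constraint}
C_j(u)=\bigvee_{i\in P_j}\big[h_i(u)=\beta_{ij}\big].
\end{equation}
Here the $h_i:\F_2^V\to\F_2^q$ are linear maps, the $\beta_{ij}\in\F_2^q$ are arbitrary, and the $P_j$ are index sets with $1\le|P_j|\le K$. We write $Q=2^q$.

\begin{definition}
A set $Z\subseteq\F_2^V$ is \emph{thin at $j$} if $\sum_{i\in P_j}|h_i(Z)|\le|P_j|\,Q/2$. For an integer $t\ge1$, we call $\Gamma$ \emph{$(\kappa,t)$-dispersing} if every set of size at least $2^\kappa$ is thin at no more than $t$ indices $j$.
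\end{definition}

Subsets of a set that is thin at $j$ are again thin at $j$. We use the parameters
\[
G=2KQ(m+1),\qquad \rho=G^{-(2t+1)},\qquad \Xi=G^{2t}(n/\rho)^{2t+1}.
\]
Note that $\log\Xi=O(t^2\log(nG))$. A nonempty set $Z$ is \emph{robust at $j$} if no subset of size at least $\rho|Z|$ is thin at $j$.

\begin{theorem}\label{thm:dag}
Let $\Gamma$ be $(\kappa,t)$-dispersing, and let $(X,Y)$ be a partition such that $\F_2^X$ and $\F_2^Y$ are robust at every $j$. Then every rectangle dag for $\Gamma$ has size at least $2^{\min(|X|,|Y|)-\kappa-1}/\Xi$.
\end{theorem}

A \emph{witness for $j$} is a triple $(j,i,\alpha)$ with $i\in P_j$ and $\alpha\in\F_2^q$. A row $x$ \emph{fits} it if $h_i(x)=\alpha$, and a column $y$ fits it if $h_i(y)=\alpha+\beta_{ij}$. If both fit, then $x+y$ satisfies $C_j$. We call a nonempty rectangle $A\times B$ \emph{live} if, for every $j$,
\begin{enumerate}
\item all rows in $A$ and all columns in $B$ fit a common witness for $j$, or
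\item both $A$ and $B$ are robust at $j$.
\end{enumerate}
In a live rectangle, any given constraint can be satisfied at small cost.

\begin{lemma}\label{lem:witness}
Let $A\times B$ be live, and let $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge2\rho|A|$ and $|B'|\ge2\rho|B|$. Then every $j$ has a witness that is fitted by at least a $1/(2KQ)$ fraction of $A'$ and by at least a $1/(2KQ)$ fraction of $B'$.
\end{lemma}
\begin{proof}
If the first alternative holds for $j$, take the common witness. Otherwise $A$ and $B$ are robust at $j$. Delete from $A'$ every row $x$ for which there is an $i\in P_j$ such that fewer than $|A'|/(2KQ)$ rows of $A'$ take the value $h_i(x)$ under $h_i$. This removes at most half of $A'$, so the remaining set $A''$ is not thin at $j$. Define $B''$ in the same way. As neither set is thin at $j$, some $i\in P_j$ satisfies $|h_i(A'')|+|h_i(B'')|>Q$. Hence there is an $\alpha\in h_i(A'')$ with $\alpha+\beta_{ij}\in h_i(B'')$, and $(j,i,\alpha)$ is the required witness.\qed
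\end{proof}

In particular, no live rectangle is contained in a leaf. The next lemma moves a live rectangle from a node of the dag to one of its predecessors. What matters is that the exceptional rows and columns depend only on the predecessor.

\begin{lemma}\label{lem:transfer}
In every rectangle $U\times W$ one can mark at most $2^\kappa\Xi$ rows and at most $2^\kappa\Xi$ columns such that the following holds. Suppose that $A\times B$ is live, at least half of $A$ consists of unmarked rows of $U$, and at least half of $B$ consists of unmarked columns of $W$. Then $U\times W$ contains a live rectangle.
\end{lemma}
\begin{proof}
A \emph{history} is a sequence $w$ of at most $2t$ witnesses for distinct indices. Let $J(w)$ be the set of these indices. There are at most $mKQ\le G-1$ witnesses, and thus at most $G^{2t}$ histories.

\emph{Marking.}
To \emph{split} a set with respect to $w$, proceed as follows. As long as the remaining set is nonempty and is not robust at some $j\notin J(w)$, remove a subset that is thin at $j$ and contains at least a $\rho$ fraction of the remaining set. Make this subset a part with label $j$. If anything is left at the end, it becomes a part with label $\bot$. Such a part is robust at every $j\notin J(w)$. Every part takes at least a $\rho$ fraction of what remains, and $2^n(1-\rho)^{n/\rho}<1$, so there are at most $n/\rho$ parts.

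For each history $w$, we define a labeled partition $\Parts_w$ of those rows of $U$ that fit all witnesses in $w$. For the empty history, split $U$. To obtain $\Parts_{w\omega}$, where $\omega$ is one more witness, take each part of $\Parts_w$, keep the rows that fit $\omega$, and split the result with respect to $w\omega$. Then $\Parts_w$ has at most $(n/\rho)^{2t+1}$ parts, and every part of $\Parts_{w\omega}$ lies in a part of $\Parts_w$.

Mark a row if, for some history $w$, it lies in a part of $\Parts_w$ of size less than $2^\kappa$. This marks at most $2^\kappa\Xi$ rows. Partition and mark the columns of $W$ in the same way.

\emph{Finding a live rectangle.}
For $r=0,1,\dots$ we construct a history $w_r$ of length $r$ and sets $A_r\subseteq A\cap U$ and $B_r\subseteq B\cap W$. Each index in $J(w_r)$ is \emph{charged} either to the rows or to the columns. We maintain the following properties.
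\begin{enumerate}
\item[(a)] All members of $A_r$ and $B_r$ are unmarked and fit all witnesses in $w_r$.
\item[(b)] $|A_r|\ge\frac12G^{-r}|A|$ and $|B_r|\ge\frac12G^{-r}|B|$.
\item[(c)] For every $x\in A_r$, the part of $\Parts_{w_r}$ containing $x$ is thin at all indices charged to the rows. The same holds for $B_r$ and the columns.
\end{enumerate}
For $r=0$, such sets exist by assumption. The parts in (c) contain unmarked elements and so have size at least $2^\kappa$. Since $\Gamma$ is dispersing, at most $t$ indices are charged to each side.

There are $m+1$ labels. Choose $A'\subseteq A_r$ with $|A'|\ge|A_r|/(m+1)$ such that all parts of $\Parts_{w_r}$ that meet $A'$ have the same label. Choose $B'\subseteq B_r$ likewise.

Suppose that both labels are $\bot$. Take a row part $Z$ that meets $A'$ and a column part $Z'$ that meets $B'$. All their members fit the witnesses in $w_r$, and both sets are robust at every index outside $J(w_r)$. Thus $Z\times Z'\subseteq U\times W$ is live, and we are done.

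Otherwise, assume by symmetry that the label for $A'$ is an index $j$. Then $j\notin J(w_r)$. A part that meets $A'$ is thin at $j$ and at all indices charged to the rows. So at most $t-1$ indices are charged to the rows, and $r\le2t-1$. By (b), the sets $A'$ and $B'$ have density at least $G^{-r-1}\ge G^{-2t}\ge2\rho$ in $A$ and $B$. Let $\omega$ be the witness for $j$ given by Lemma~\ref{lem:witness}. Put $w_{r+1}=w_r\omega$, charge $j$ to the rows, and let $A_{r+1}$ and $B_{r+1}$ consist of the members of $A'$ and $B'$ that fit $\omega$. Property (a) is clear. Property (b) holds because $G=2KQ(m+1)$. Property (c) holds because the new parts are subsets of the old ones.

The history can only be extended while $r\le2t-1$, so eventually both labels are $\bot$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dag}]
Let $R_1,\dots,R_\sigma$ be a rectangle dag. For $s=1,\dots,\sigma$, let $R_s'$ be $R_s$ without the rows and columns deleted in earlier stages. Apply Lemma~\ref{lem:transfer} to $R_s'$ and delete the marked rows and columns.

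We claim that no $R_s'$ contains a live rectangle. Otherwise, let $s$ be minimal such that $R_s'$ contains a live rectangle $A\times B$. Then $R_s$ is not a leaf, so it is covered by two earlier rectangles. One of them, say $R_a$, contains at least half of the pairs in $A\times B$. It therefore contains at least half of the rows in $A$ and half of the columns in $B$. None of these was deleted before stage $s$, so they belong to $R_a'$ and were not marked in stage $a$. By Lemma~\ref{lem:transfer}, $R_a'$ contains a live rectangle. This contradicts the choice of $s$.

The full rectangle $R_\sigma$ is live by assumption. If at least half of all rows and half of all columns were never deleted, Lemma~\ref{lem:transfer} would yield a live rectangle in $R_\sigma'$. Hence $\sigma\,2^\kappa\Xi\ge2^{\min(|X|,|Y|)-1}$.\qed
\end{proof}

\subsection{Constraints for Which Large Sets Are Rarely Thin}\label{sec:construction}

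We now construct dispersing constraints with small OBDDs. To keep the OBDDs small, the maps that occur in one constraint will read disjoint sets of variables.

Let $c_0$ be the constant of Theorem~\ref{thm:extractor}, let $d=2c_0+8$, and let $\ell$ be a sufficiently large power of $2^{12}$. Set
\[
V=\F_\ell^d\times\{1,2,3\},\qquad n=3\ell^d,\qquad K=\ell^{d-3},\qquad M=\ell^{c_0+3},\qquad N=KM.
\]
The parts $V_1,V_2,V_3$ are given by the last coordinate. Fix any $q$ with $1\le q\le\log(4N)$.

\subsubsection{The maps.}
Consider the affine lines in $\F_\ell^d$ with a direction $(1,s,\dots,s^{d-1})$, where $s\in\F_\ell$. There are $\ell^d$ such lines, and each point lies on $\ell$ of them. For each such line $\Lambda$, we call $\Lambda\times\{1,2,3\}$ a \emph{chunk}. We identify it with $\{1,\dots,\ell\}\times\{1,2,3\}$ by enumerating $\Lambda$.

Take the maps $\mathrm{Ext}_a$ of Theorem~\ref{thm:extractor}, with inputs indexed by this set. A linear map that is not surjective misses at least half of $\F_2^q$. Apply the theorem to the vectors supported on $\{1,\dots,\ell\}\times\{1\}$, and to those supported on $\{1,\dots,\ell\}\times\{2\}$. It follows that all but a $4/\ell$ fraction of the maps are surjective on both subspaces. Replace every other map by one that has this property. For every $Z\subseteq\F_2^{3\ell}$ of size at least $2^{\sqrt\ell/2}$, we then still have
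\begin{equation}\label{eq:image}
\E_a\big[1-|\mathrm{Ext}_a(Z)|/Q\big]\le5/\ell.
\end{equation}

A \emph{pigeon} $i$ is a pair consisting of a chunk and a seed $a$. Its map $h_i$ applies $\mathrm{Ext}_a$ to the variables of the chunk. There are $\ell^{d+c_0}=N$ pigeons. Let $\kappa=\ell^{d-1/2}$.

\begin{lemma}\label{lem:pigeons}
Let $Z\subseteq\F_2^V$ with $|Z|\ge2^\kappa$, and let $\delta_i=1-|h_i(Z)|/Q$. Then the average of $\delta_i$ over all pigeons is at most $1/8$.
\end{lemma}
\begin{proof}
Let $u$ be uniform on $Z$, and let $u_p$ denote its three bits at the point $p\in\F_\ell^d$. Order the points, and let $g(p)\in[0,3]$ be the Shannon entropy of $u_p$ given the bits at all earlier points. By the chain rule, the mean of $g$ is $\mu=\ell^{-d}\log|Z|\ge\ell^{-1/2}$. Since conditioning does not increase entropy, the restriction of $u$ to the chunk of $\Lambda$ has entropy at least $\sum_{p\in\Lambda}g(p)$.

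Expand $g$ in the characters $p\mapsto(-1)^{\mathrm{Tr}\langle v,p\rangle}$, where $v\in\F_\ell^d$. Averaging along the direction $(1,s,\dots,s^{d-1})$ preserves the character of $v$ if $v_1+v_2s+\dots+v_ds^{d-1}=0$, and annihilates it otherwise. For $v\ne0$, this equation has fewer than $d$ solutions $s$. By Parseval's identity, the average of $g$ over a random line $\Lambda$ has mean $\mu$ and variance at most $(d/\ell)\,\E g^2\le3d\mu/\ell$. By Chebyshev's inequality, it is below $\mu/2$ with probability at most $12d/(\ell\mu)\le12d/\sqrt\ell$.

For every other line, the projection of $Z$ to the chunk has size at least $2^{\sqrt\ell/2}$, so~\eqref{eq:image} applies. The average of the $\delta_i$ is thus at most $12d/\sqrt\ell+5/\ell\le1/8$.\qed
\end{proof}

\subsubsection{The index sets.}
Identify the pigeons with the elements of $\F_K\times\F_M$ in any way. Since $M\le K$, we can fix a surjective $\F_2$-linear map $\tau:\F_K\to\F_M$. For each of the $N$ pairs $(v,v')\in\F_K\times\F_M$, define the \emph{candidate}
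\[
P(v,v')=\{(s,\tau(vs)+v') : s\in\F_K\}.
\]
For a random pair $(v,v')$, the $K$ values $\tau(vs)+v'$ are uniform and pairwise independent.

Two distinct pigeons \emph{conflict} if their chunks intersect. A line meets at most $\ell^2$ lines, counting itself, so a pigeon conflicts with at most $\ell^{c_0+2}=M/\ell$ others. Given that one pigeon belongs to a random candidate, any other does so with probability at most $1/M$. The expected number of members of a candidate that conflict with another member is therefore at most $K/\ell$. By Markov's inequality, this number is at most $K/4$ for at least $N/2$ pairs $(v,v')$.

For each such pair, remove the conflicting members from its candidate and list the resulting set four times. Let $P_1,\dots,P_m$ be the list obtained. Then $2N\le m\le4N$ and $3K/4\le|P_j|\le K$, and the pigeons in each $P_j$ have pairwise disjoint chunks.

\begin{proposition}\label{prop:construction}
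For any choice of the $\beta_{ij}$, the constraints~\eqref{eq:constraint} defined by these maps and index sets have the following properties.
\begin{enumerate}
\item Each $C_j$ has an OBDD of size $O(nQ)$. Given the $\beta_{ij}$, all these OBDDs can be computed in time polynomial in $n$.
\item The set of constraints is $(\kappa,t)$-dispersing for $t=16M$.
\item For every admissible partition, $\F_2^X$ and $\F_2^Y$ are robust at every $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Read the chunks of the pigeons in $P_j$ one after the other. Within the chunk of $i$, store the partial sum of $h_i$, and accept if the final sum is $\beta_{ij}$. All objects in the construction have size polynomial in $\ell$ and can be enumerated in polynomial time.

2. Let $|Z|\ge2^\kappa$. If $Z$ is thin at $j$, then $\sum_{i\in P_j}\delta_i\ge|P_j|/2\ge3K/8$. The sum over the candidate from which $P_j$ arose is at least as large. For a random candidate, this sum has mean at most $K/8$ by Lemma~\ref{lem:pigeons}, and variance at most $K/4$ by pairwise independence. So it reaches $3K/8$ with probability at most $4/K$. This accounts for at most $4M$ pairs $(v,v')$, and thus for at most $16M$ indices $j$.

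3. Since $V_1\subseteq X$, every $h_i$ is surjective on $\F_2^X$. For $i\in P_j$, these maps read disjoint variables, so their values on a random row are uniform and independent. By the inequality of arithmetic and geometric means, a set $Z\subseteq\F_2^X$ that is thin at $j$ has density at most
\[
\prod_{i\in P_j}\frac{|h_i(Z)|}{Q}\le2^{-|P_j|}\le2^{-3K/4}.
\]
This is less than $\rho$, because $\log(1/\rho)=O(\ell^{c_0+3}\log\ell)$ and $K=\ell^{2c_0+5}$. The argument for $Y$ uses $V_2$ in place of $V_1$.\qed
\end{proof}

\begin{corollary}\label{cor:dag}
For any choice of the $\beta_{ij}$ and every admissible partition, every rectangle dag for these constraints has size at least $2^{n/2-n/\sqrt\ell}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:dag}. We have $\log\Xi=O(\ell^{2c_0+6}\log\ell)=o(\kappa)$ and $\sqrt n=o(\kappa)$. So the size is at least $2^{n/2-3\kappa}$, and $3\kappa=n/\sqrt\ell$.\qed
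\end{proof}

\subsection{Combining the Bounds}

\begin{proof}[of Theorem~\ref{thm:main}]
Use the construction above with $q=\log(4N)$, so that $Q\ge m$. Choose distinct names $\beta_1,\dots,\beta_m\in\F_2^q$, and let $\Gamma_n$ consist of the constraints
\[
C_j(u)=\bigvee_{i\in P_j}\big[h_i(u)=\beta_j\big],\qquad j=1,\dots,m.
\]
Under a satisfying assignment, the $N$ values $h_i(u)$ would include all $m\ge2N$ names. So $\Gamma_n$ is unsatisfiable. By Proposition~\ref{prop:construction}, it can be constructed in polynomial time.

Suppose that $\Gamma_n$ has a refutation of size at most $S=2^{\ell^{1/4}}$. Theorem~\ref{thm:simulation} applies with $b=\ell^{2/3}$. It gives an admissible partition and a rectangle dag of size $\sigma$ with
\begin{equation}\label{eq:final}
\log\sigma\le\frac n2-\frac{n}{16\,\ell^{1/3}}+O\Big(\frac{n}{\ell^{5/12}}\Big).
\end{equation}
For large $\ell$, this contradicts Corollary~\ref{cor:dag}. Since $n=3\ell^d$, the theorem holds with $\varepsilon=1/(5d)$.\qed
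\end{proof}

The pigeonhole principle serves only to make the instances explicit. One can also take $Q=K$ and choose the $\beta_{ij}$ independently at random. A fixed assignment then falsifies each constraint independently with probability at least $(1-1/K)^K\ge1/4$. As $2^n(3/4)^m=o(1)$, the constraints are unsatisfiable with high probability, and the same lower bound holds.

\section{Relation to Clausal Encodings}

Let $\varphi_n$ be the following Tseitin encoding of $\Gamma_n$. Each output bit of each $h_i$ is computed by a chain of auxiliary variables for its partial sums. For $i\in P_j$, a further auxiliary variable $z_{ij}$ is defined as the conjunction of the $q$ literals that express $h_i(u)=\beta_j$. The formula consists of the usual defining clauses and the clauses $\bigvee_{i\in P_j}z_{ij}$. It has size polynomial in $n$. Put $\delta=1/(2d)$, and note that every clause has fewer than $n^{1-\delta}$ variables.

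\begin{theorem}\label{thm:cnf}
Every OBDD refutation of the CNF formula $\varphi_n$ has size at least $2^{n^\varepsilon}$ or contains a line with more than $n^{1-\delta}$ auxiliary variables. Without a limit on auxiliary variables, $\varphi_n$ has a polynomial-size refutation that does not use reordering.
\end{theorem}
\begin{proof}
Consider a refutation of size at most $S=2^{\ell^{1/4}}$ whose lines have at most $n^{1-\delta}\le n/\sqrt\ell$ auxiliary variables each. Replace every auxiliary variable by the function of $V$ that it denotes. This preserves entailment and equivalence. It turns the defining clauses into the constant $1$ and the other clauses into the constraints $C_j$.

We repeat the proof of Theorem~\ref{thm:simulation} for the resulting functions, using the orders induced on $V$. The constant $1$ contributes no rectangles. The only change is in the bound $c$ on communication. Each auxiliary variable is determined by at most $q$ parities, so the players can compute it with $2q$ bits under any partition. They first do so for all auxiliary variables of the line. Fixing these variables leaves a function on $V$ of width at most $S$ in the induced order. For a reordering step, this holds in both orders. So Lemmas~\ref{lem:runs} and~\ref{lem:orders} apply as before, and $c$ grows by at most $2qn/\sqrt\ell=O(n/\ell^{5/12})$. Thus~\eqref{eq:final} still holds, contradicting Corollary~\ref{cor:dag}.

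For the upper bound, fix any order. If $j\ne j'$, then $\beta_j$ and $\beta_{j'}$ differ in some bit, so $\neg z_{ij}\lor\neg z_{ij'}$ follows from two defining clauses. For fixed $i$, conjoin these clauses, sorted by the larger of the two indices. All intermediate OBDDs have constant width, and the result is $\sum_jz_{ij}\le1$. Cardinality constraints have OBDDs of polynomial size in every order. Adding these inequalities one at a time gives $\sum_{i,j}z_{ij}\le N$. Adding the inequalities $\sum_{i\in P_j}z_{ij}\ge1$ gives $\sum_{i,j}z_{ij}\ge m$. The two lines contradict each other.\qed
\end{proof}

In particular, auxiliary variables can shorten OBDD refutations exponentially, and no amount of reordering makes up for their absence.

\section{Conclusion}

We have shown that OBDD refutations with weakening and unrestricted reordering require exponential size on explicit inputs. The argument uses one partition of the variables for the whole proof, even though this partition is a poor cut for its orders. It only needs the small saving that a random partition offers for every order, together with a nearly optimal lower bound for rectangle dags.

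The main question left open is an exponential bound for CNF formulas without a limit on auxiliary variables. Theorem~\ref{thm:simulation} applies to CNF formulas, but our bound for rectangle dags relies on constraints that stay satisfiable on very sparse rectangles, and we do not know how to obtain this from clauses. By Theorem~\ref{thm:cnf}, encoding $\Gamma_n$ does not suffice. The encoding of the variant with random right-hand sides is a natural candidate.

It would also be interesting to treat the systems based on structured circuits introduced by Berkholz and Micun~\cite{BM26}. One missing ingredient is an analogue of Lemma~\ref{lem:runs} whose cost is nearly linear in the number of runs.

\end{document}
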